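# A sharp lower bound for the proportion of derangements in two-orbit groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anzanello and Eberhard proved that a two-orbit permutation group of degree greater than 2 contains either a derangement or an element of prime-power order with a unique fixed point. We strengthen the first alternative. If the orbit lengths $n_1,n_2$ exceed an absolute constant, then either the proportion of derangements is at least $1/(n_1n_2)$, or some element of prime-power order has a unique fixed point. This bound is attained infinitely often. It holds up to an absolute constant factor for all orbit lengths, and exactly for all soluble groups.

## 1. Introduction

All groups are finite. Write $\delta(Y,\Gamma)$ for the proportion of elements of $Y$ with no fixed point on $\Gamma$. For $G\le \mathrm{Sym}(\Omega)$, put $\delta(G)=\delta(G,\Omega)$.

**Previous results.** A transitive group of degree $n>1$ contains a derangement (Jordan), and even one of prime-power order [FKS]. Cameron and Cohen [CC] proved the sharp bound $\delta(G)\ge 1/n$; see [GW, Ga] for refinements.

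Ellis and Harper [EH] conjectured that a group with exactly two orbits, of equal length greater than 1, contains a derangement. Special cases were proved in [EH, LPV]. The conjecture follows from the next theorem.

**Theorem AE** (Anzanello–Eberhard [AE]). *A two-orbit permutation group of degree greater than 2 contains either a derangement or an element of prime-power order with exactly one fixed point.*

These two-orbit results are existence statements. To my knowledge, no lower bound on $\delta(G)$ that is inverse polynomial in the degree was known in this setting. We prove the two-orbit analogue of the Cameron–Cohen bound.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $G$ be a permutation group with exactly two orbits, of lengths $n_1\le n_2$, where $n_1+n_2>2$. Then either $G$ contains an element of prime-power order with exactly one fixed point, or*
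$$\delta(G)\ \ge\ \frac1{\max(n_1,C)\,n_2}.$$
*If $G$ has no nonabelian composition factor of order at most $C$, in particular if $G$ is soluble, then the right side can be replaced by $1/(n_1n_2)$.*

If a $p$-element has exactly one fixed point, then $p$ divides $\gcd(n_1,n_2-1)$ or $\gcd(n_1-1,n_2)$. This gives the following.

**Corollary 2.** *If $\gcd(n_1,n_2-1)=\gcd(n_1-1,n_2)=1$, then the bounds of Theorem 1 hold. In particular, a group with exactly two orbits, both of sufficiently large length $n$, has $\delta(G)\ge 1/n^2$.*

By Chebotarev's theorem, if $f_1,f_2\in\mathbf Z[t]$ are irreducible of the same large degree $n$, then $f_1f_2$ has no root modulo a set of primes of density at least $1/n^2$.

**The bound is sharp.** For every prime power $q$, the group $\mathrm{AGL}_1(q)\times \mathrm{AGL}_1(q)$ acting on $\mathbf F_q\sqcup\mathbf F_q$ has $\delta=1/q^2$.

**Existence alone gives no such bound.** Let $\mathrm{AGL}_1(q)$ act on $\mathbf F_q^*$ through its linear part, and form the corresponding wreath product $G=C_2\wr \mathrm{AGL}_1(q)$. It acts on $\mathbf F_q\sqcup(\mathbf F_q^*\times\{0,1\})$ with orbits of lengths $q$ and $2q-2$. It has derangements, but $\delta(G)=2^{1-q}/q$.

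The soluble case of Theorem 1 is elementary. The general case uses Theorem AE and other consequences of the classification, stated in §3. We do not compute $C$, and we leave open whether $C=1$ works.

## 2. Counting in cosets

Say that a permutation group satisfies $(*)$ if no element of prime-power order has exactly one fixed point. This property passes to subgroups.

**Lemma 2.1.** *Let $x$ be a $p$-element of a group $K$. The proportion of elements of $K$ whose $p$-part is conjugate to $x$ is at least $1/|C_K(x)|_p$.*

*Proof.* This proportion equals the proportion of $p'$-elements in $C_K(x)$. By Frobenius's theorem there are at least $|C_K(x)|_{p'}$ of these. ∎

Let $L$ be transitive on a set $\Sigma$. An *orbital* will mean an $L$-orbit $O$ on ordered pairs of distinct points. Its *valency* is $|O|/|\Sigma|$. The valencies sum to $|\Sigma|-1$. The next lemma refines the second moment argument of [CC, GW].

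**Lemma 2.2.** *Suppose $g$ acts on $\Sigma$, normalises $L$, and fixes exactly $r$ orbitals, of valencies $v_1,\dots,v_r$. Then*
$$\delta(Lg,\Sigma)\ge \frac r{1+v_1+\dots+v_r}\ge \frac r{|\Sigma|}.$$
*If $r=0$, then every element of $Lg$ has exactly one fixed point on $\Sigma$.*

*Proof.* Let $f$ count fixed points on $\Sigma$. On any $\langle L,g\rangle$-set, the mean number of fixed points over $Lg$ is the number of $g$-invariant $L$-orbits. Hence $f$ has mean 1 and $f(f-1)$ has mean $r$.

Two distinct fixed points of an element of $Lg$ form a pair in a $g$-invariant orbital. So $f\le B:=1+\sum v_i$. The function $(f-1)(f-B)$ has mean $r$, equals $B$ when $f=0$, and is nonpositive otherwise. This gives the bound. If $r=0$, then $f\le1$, so $f=1$ throughout. ∎

Applying coset averaging to a prime-power element is an idea used in [EH, AE]. We make it quantitative by counting inside the stabiliser of an orbital.

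**Lemma 2.3.** *Let $G$ be a two-orbit group satisfying $(*)$. Let $L\trianglelefteq G$, and let $X=G/L$ act on the set $\Delta$ of $L$-orbits. Fix $\Sigma\in\Delta$ and put $b=|\Sigma|$. Let $U$ be the set of elements of $X$ whose only fixed point on $\Delta$ is $\Sigma$. Suppose $x\in U$ is a $p$-element.*

1. *There is a subgroup $K\le X$ containing $x$ such that*
$$\delta(G)\ge \frac{|K\cap U|}{b|K|}\ge\frac1{b\,|C_X(x)|_p}.$$
2. *Suppose $X$ fixes $\Sigma$, and let $D\subseteq U$ be a union of conjugacy classes containing $x$. There is a subgroup $K$ meeting $D$ such that*
$$\delta(G)\ge\frac{|X:K|}{2b}\cdot\frac{|Z|}{|X|},\qquad\text{where } Z=x^X\cup\bigcup_{g\in X}(D\cap K^g).$$

*Proof.* Lift $x$ to a $p$-element of $G$. All its fixed points lie in $\Sigma$. By $(*)$ and Lemma 2.2, $x$ fixes an orbital of $L$ on $\Sigma$.

(1) Let $K\le X_\Sigma$ be the stabiliser of this orbital. Let $r(y)$ be the number of orbitals fixed by $y\in X_\Sigma$. Double counting gives
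$$\sum_{y\in U}r(y)\ge |X_\Sigma:K|\,|K\cap U|.$$
The $|X:X_\Sigma|$ conjugates of $U$ are disjoint, so Lemma 2.2 yields
$$\delta(G)\ge\frac{|X:X_\Sigma|}{|X|}\sum_{y\in U}\frac{r(y)}b\ge\frac{|K\cap U|}{b|K|}.$$
Every element of $K$ whose $p$-part is $K$-conjugate to $x$ lies in $U$. Now apply Lemma 2.1.

(2) Among the orbitals fixed by some element of $D$, choose one of largest valency $v$. Let $K$ be its stabiliser, so that $|X:K|\,v\le b$. Each $y\in Z$ fixes $r\ge1$ orbitals, all of valency at most $v$. The proportion of derangements in the coset $y$ is therefore at least
$$\frac r{1+rv}\ge \frac1{2v}\ge \frac{|X:K|}{2b}.\qquad ∎$$

## 3. Facts about simple groups

Let $T$ be a nonabelian simple group. Write $\mu$ for its minimal permutation degree and put $\omega=|\mathrm{Out}(T)|$. "Large" means larger than a suitable absolute constant. All constants implied by $O$, $\gg$ and $\asymp$ are absolute.

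For classical $T$, let $V$ be the natural module and $n=\dim V$. We describe elements by their lifts to $V$. A *subspace subgroup* is a maximal subgroup that is either reducible, or is $\mathrm O^\pm_n(q)$ in $\mathrm{Sp}_n(q)$ with $q$ even. In the presence of a form, a reducible maximal subgroup stabilises a totally singular subspace, a nondegenerate subspace, or a nonsingular 1-space.

**(F1)** (Łuczak–Pyber [ŁP], Fulman–Guralnick [FG2].) There is an absolute $\varepsilon>0$ such that $\delta(T,T/R)\ge\varepsilon$ for every $T$ and every proper subgroup $R$.

Call a subgroup *thin* if its conjugates cover a proportion at most $\min(\varepsilon/2,1/12)$ of $T$.

**(F2)** ([ŁP, FG1, FG3]; see also [GMc, Theorem 5.3].) Let $T$ be large, and let $M$ be a maximal subgroup that is not thin. If $T$ is alternating, then $M$ is intransitive. If $T$ is classical, then either $M$ is a subspace subgroup, or $n\le n_0$ and $M$ is an imprimitive or field extension subgroup. Here $n_0\ge100$ is an absolute constant.

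**(F3)** (Liebeck–Praeger–Saxl [LPS, Corollary 5].) Let $T$ be large of Lie type, and let $M$ be a maximal subgroup whose order is divisible by every prime divisor of $|T|$. Then $M$ is a subspace subgroup, up to automorphisms and the isomorphism $\mathrm{PSp}_4(q)\cong\Omega_5(q)$ for odd $q$.

**(F4)** (Weigel; see [GM, Proposition 2.11].) A large exceptional group has a regular semisimple element whose maximal overgroups are of the type shown below. In the table, $|T|\asymp q^u$, $\mu\gg q^v$, and the overgroups have index $\gg q^w$. The letter $N$ denotes a torus normaliser.

| $T$ | ${}^2B_2$ | ${}^2G_2$ | $G_2$ | ${}^3D_4$ | ${}^2F_4$ | $F_4$ | $E_6^\pm$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|
| type | $N$ | $N$ | $A_2^\pm(q)$ | $N$ | $N$ | ${}^3D_4(q)$ | $A_2^\pm(q^3)$ | ${}^2E_6(q)\times(q+1)$ | $N$ |
| $u$ | 5 | 7 | 14 | 28 | 26 | 52 | 78 | 133 | 248 |
| $v$ | 2 | 3 | 5 | 9 | 10 | 15 | 16 | 27 | 57 |
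| $w$ | 4 | 6 | 6 | 24 | 24 | 24 | 54 | 54 | 240 |

Also, nonparabolic maximal subgroups of $E_7(q)$ have index $\gg q^{54}$ [LS].

We use standard information on orders, minimal degrees and centralisers from [KL, MT, BHR]. In particular, $\omega=O(\log\mu)$. Call $g\in T$ *good* if
$$\omega\,|C_T(g)|\le\mu^2/2.$$

For $T$ of Lie type, let $\rho$ be the rank of the algebraic group, halved for the Suzuki and Ree groups. If $T$ is large, then $\mu\ge q^\rho$. Regular semisimple and regular unipotent elements have centralisers of order $O((q+1)^\rho)=O(\mu^{1.6})$, so they are good.

**Lemma 3.1.** *Let $T$ be large of Lie type, and let $M$ be a maximal subgroup that is not a subspace subgroup. If $p$ is not the characteristic, then $\omega|T|_p\le|T:M|$.*

*Proof.* A Sylow $p$-subgroup normalises a maximal torus. So $|T|_p=O((q+1)^\rho|W|)$, where $W$ is the Weyl group.

For large $\rho$, Aschbacher's theorem and Liebeck's bound for its almost simple case (see [KL]) give $|T:M|\ge|T|^{1/3}\ge q^{\rho^2/3}$. This suffices, since $|W|\le2^\rho(\rho+1)!$.

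For bounded $\rho$ it suffices that $|T:M|\gg q^{\rho+1/2}$. This holds because $\mu\gg q^{\rho+1}$ unless $T=\mathrm{PSL}_n(q)$, and the irreducible maximal subgroups of $\mathrm{PSL}_n(q)$ have index $\gg q^{n-1/2}$ [KL, BHR]. ∎

## 4. Simple groups with two nontrivial orbits

**Proposition 4.1.** *Let $T$ be large, and let $R_1,R_2$ be proper subgroups of indices $m_1,m_2$. Put $\Delta=T/R_1\sqcup T/R_2$. Then either $\delta(T,\Delta)\ge\omega/(m_1m_2)$, or some $x$ of prime-power order has exactly one fixed point on $\Delta$ and satisfies $\omega|C_T(x)|\le m_1m_2$.*

*Proof.* Choose maximal subgroups $M_i\ge R_i$. If either is thin, then $\delta(T,\Delta)\ge\varepsilon/2$ by (F1), which suffices. A good derangement also suffices, by counting its conjugates. So we assume that **neither $M_i$ is thin and there is no good derangement**. By Theorem AE we are also done if
$$m_1m_2\ge\omega|C_T(g)|\quad\text{for all } g\ne1. \tag{1}$$

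### Alternating groups

By (F2), $M_i$ is the stabiliser in $A_n$ of a $k_i$-set, where $k_i\le n/2$. For odd $n$, take an $n$-cycle. For even $n$, take cycle type $(j,n-j)$ with $j\in\{1,2,3\}\setminus\{k_1,k_2\}$. This is a good derangement.

### Exceptional groups

We may assume that $M_1$ contains the element in (F4). Then $m_1m_2\gg q^{w+v}$, while $|C_T(g)|\le|T|/\mu=O(q^{u-v})$ for $g\neq1$. Except for $E_7$, we have $w+2v>u$, so (1) holds.

For $E_7$, (1) holds if $M_2$ is nonparabolic, since $54+54>133-27$. If $M_2$ is parabolic, a primitive prime divisor of $q^{14}-1$ divides neither $|M_i|$. A regular semisimple element of order divisible by this prime, in the torus of type $q^7+1$, is a good derangement.

### Classical groups: test elements

We take $n\ge3$, $n\ge4$ and $n\ge7$ in the unitary, symplectic and orthogonal cases respectively. Odd-dimensional orthogonal groups have $q$ odd. If $n\le n_0$, then $q$ is large.

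A *block* of a semisimple element is an invariant subspace of the following kind.

- **Linear case.** A block of size $j$ is an irreducible $j$-space.
- **Unitary case.** A block of size $j$ is a nondegenerate $j$-space. It is irreducible if $j$ is odd, and a sum of two irreducible totally singular spaces if $j$ is even.
- **Symplectic and orthogonal cases.** A block of size $j$ is a nondegenerate $2j$-space. It is either irreducible, written $j^-$, or a sum of two irreducible totally singular spaces, written $j^+$. The sign is the type of any invariant quadratic form on the block with the given polar form.

A *test element* is an element with distinct eigenvalues for which $V$ is the (orthogonal) direct sum of one or two blocks. In odd orthogonal dimension there is also a fixed nonsingular line. Its *shape* lists the blocks. Test elements are good, and their invariant subspaces are sums of their irreducible summands.

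In even orthogonal dimension, the product of the signs must be the type of $V$. Subject to this condition, the corresponding maximal tori supply test elements as follows.

- If $n>n_0$, all shapes with two distinct block sizes, both at least 10, occur. Take generators of the cyclic tori on the blocks and raise them to the power $q-1$, $q+1$ or $2$, as appropriate.
- If $n\le n_0$, all shapes occur. Since $q$ is large, we can and do require that $g^{n!}$ also has distinct eigenvalues. It then has the same invariant subspaces as $g$.

Suppose a test element $g$ lies in a subgroup $M$ listed in (F2), other than $\mathrm O_n^\pm(q)<\mathrm{Sp}_n(q)$.

If $M$ is reducible, let $W$ be the subspace it stabilises. If $M$ is imprimitive, let $W$ be a summand of its decomposition. Then $g^{n!}$ fixes every summand, so $g$ does too. In both cases $g$ fixes $W$.

If $M$ is a field extension subgroup of prime degree $t$, then $g^{n!}$ commutes with the extension field. So every irreducible summand of $g$ is a space over that field.

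### Linear and unitary groups

By these observations, each $M_i$ imposes one of two restrictions on the test elements in its conjugates.

- **(L1)** There are two blocks, and one has a prescribed size.
- **(L2)** All block sizes are divisible by a prescribed prime $t$.

Restriction (L2) comes from field extension subgroups. With $t=2$, it also comes from a totally singular $W$ of dimension $n/2$ in the unitary case.

If $n>n_0$, field extension subgroups do not occur. Some shape $(j,n-j)$ with $j\in\{11,13,15\}$ then gives a derangement.

Let $n\le n_0$. The shape $(n)$ forces one subgroup, say $M_1$, to satisfy (L2). The shape $(1,n-1)$ then forces $M_2$ to satisfy (L1) with size 1 or $n-1$. If $n\ge5$, one of $(2,n-2)$ and $(3,n-3)$ gives a derangement.

For $n\le4$, nonidentity elements have centralisers of order $O(q^{(n-1)^2})$. The indices $(m_1,m_2)$ are at least constant multiples of:

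- $(q^2,q)$ for $n=2$;
- $(q^6,q^2)$ for $n=3$;
- $(q^8,q^3)$ for $\mathrm{PSL}_4(q)$;
- $(q^4,q^6)$ for $\mathrm{PSU}_4(q)$.

In the first three cases $M_1$ is a field extension subgroup. In the last, $M_2$ has type $\mathrm{GU}_1\times\mathrm{GU}_3$ or $\mathrm{GU}_1\wr S_4$. So (1) holds.

### Symplectic and orthogonal groups

Put $h=\lfloor n/2\rfloor$. Each $M_i$ imposes one of the following restrictions. A subgroup containing no test element is placed under (O1).

- **(O1)** There are two blocks, and one has a prescribed size. Its sign is also prescribed, unless $T$ is symplectic and $W$ is nondegenerate.
- **(O2)** All block sizes are divisible by a prescribed prime $t$.
- **(O3)** Blocks of even size are positive, and blocks of odd size have a prescribed sign.
- **(O4)** The product of the signs is prescribed.

Restriction (O2) comes from field extension subgroups of symplectic or orthogonal type. Indeed, a block has no eigenvalue $\pm1$, so it has even dimension over the extension field.

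Restriction (O3) comes from a totally singular $W$ of dimension $h$, which makes all blocks positive. It also comes from field extension subgroups of unitary type, for which positive blocks have even size and negative blocks have odd size.

Restriction (O4) comes from $\mathrm O^\pm_n(q)<\mathrm{Sp}_n(q)$ and from stabilisers of nondegenerate hyperplanes in odd dimension. All other subspaces $W$ give (O1).

**Large dimension.** Let $n>n_0$. Choose $j\in\{10,11,12\}$ so that neither $j$ nor $h-j$ is a size prescribed in (O1). Field extension subgroups do not occur. So one of the available shapes $(j^-,(h-j)^\pm)$ gives a derangement, unless both subgroups satisfy (O4) with opposite signs.

**Bounded even orthogonal dimension.** Here $h\ge4$. Consider the three two-block shapes with first block $1^+$, $1^-$ and $2^-$ respectively. None of (O1)–(O3) allows two of these shapes, so one gives a derangement. Together with the preceding paragraph, this proves:

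> (†) In a large even-dimensional orthogonal group with $n\ge8$, for any two maximal subgroups that are not thin, some test element lies in no conjugate of either.

**Bounded symplectic or odd orthogonal dimension.** First let $T=\mathrm{PSp}_4(q)$. Parabolic subgroups miss the shape $(2^-)$, so some $M_i$ is nonparabolic. Then $m_1m_2\gg q^7$. Nonidentity centralisers have order $O(q^6)$, so (1) holds.

Now let $h\ge3$. Consider the two shapes $(h^\pm)$ and the four shapes $(1^\pm,(h-1)^\pm)$. The restrictions allow at most the following numbers of them.

| | (O1) | (O2) | (O3) | (O4) |
|---|---|---|---|---|
| $(h^\pm)$ | 0 | 2 | 1 | 1 |
| $(1^\pm,(h-1)^\pm)$ | 4 | 0 | 1 | 2 |

All six must be covered. So either both subgroups satisfy (O4) with opposite signs, or, after relabelling, $M_1$ satisfies (O2) and $M_2$ covers all four two-block shapes.

In the latter case $T$ is symplectic, $M_1$ has type $\mathrm{Sp}_{n/t}(q^t).t$, and $M_2$ stabilises a nondegenerate 2-space. If $h=3$, then $m_1m_2\gg q^{20}$. Nonidentity centralisers in $\mathrm{PSp}_6(q)$ have order $O(q^{15})$, so (1) holds.

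If $h\ge4$, let $g$ be the orthogonal sum of a regular unipotent element on a 4-space and a block $(h-2)^-$ on which $g^{n!}$ has distinct eigenvalues. Its centraliser has order $O(q^h)$, and it fixes no nondegenerate 2-space. It is not $\mathbf F_{q^t}$-linear, because its fixed space has dimension 1. It is not properly semilinear over $\mathbf F_{q^t}$, because every eigenvalue of $g^t$ would then have multiplicity divisible by $t$. So $g$ is a good derangement.

### The case (O4) with opposite signs

In odd orthogonal dimension, a regular unipotent element fixes just one 1-space, which is singular. It is therefore a good derangement.

It remains to treat $T=\mathrm{Sp}_{2h}(q)$ with $q$ even and $h\ge3$, where $M_1=\mathrm O^+_{2h}(q)$ and $M_2=\mathrm O^-_{2h}(q)$. Identify $T/M_1\sqcup T/M_2$ with the quadratic forms polarising to the symplectic form $B$. Let $M_2$ fix $Q$, and put $S=\Omega^-_{2h}(q)$.

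The forms fixed by $g\in M_2$ are $Q+B(v,\cdot)^2$, for $v\in C_V(g)$. Such a form has the same type as $Q$ if $Q(v)=0$. Also, $g\in S$ if and only if $\dim C_V(g)$ is even.

*Suppose $R_2=M_2$.* An irreducible element of prime order in $S$ has exactly one fixed point on $\Delta$, as observed in [AE]. It is good, so the proposition holds.

*Suppose $R_2=S$.* Take a unipotent $g\in M_2\setminus S$ with a single Jordan block. Its fixed vectors are $Q$-singular, so it fixes only forms of minus type. It lies in no conjugate of $S$. Hence it is a good derangement.

*Otherwise,* $R_2\cap S$ lies in a maximal subgroup $M$ of $S$. If $h=3$, then $S\cong \mathrm{PSU}_4(q)$ and $m_1m_2\gg q^6\cdot q^6\cdot q^4$, so (1) holds.

Let $h\ge4$. The $M_2$-conjugates of $M$ form at most two $S$-classes. An element of $S$ that lies in none of these conjugates and fixes no nonzero vector is a derangement on $\Delta$, because $Q$ is its only fixed form. If $M$ is not thin in $S$, then (†) supplies such an element, and it is good in $T$.

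Suppose finally that $M$ is thin. The group $S$ has $q$ orbits on nonzero vectors, and its elements have even-dimensional fixed spaces. So the proportion of its elements fixing a nonzero vector is at most $q/(q^2-1)\le2/3$. At least $(1/3-2/12)|S|=|S|/6$ elements of $S$ are therefore derangements whose only fixed form is $Q$. Summing over the conjugates of $Q$ gives $\delta(T,\Delta)\ge1/12$. ∎

## 5. Groups with a simple quotient

**Proposition 5.1.** *Let $G$ satisfy $(*)$ and have exactly two orbits $\Omega_1,\Omega_2$, of lengths $n_1,n_2$. Suppose $T=G/L$ is nonabelian simple, and $L$ has $m_i$ orbits on $\Omega_i$, where $m_1m_2>1$. Then for some labelling $\{i,j\}=\{1,2\}$ with $m_j>1$,*
$$\delta(G)\ge \frac{c\,\omega}{n_im_j}.$$
*Here $c>0$ is absolute, and we may take $c=1$ if $T$ is large.*

*Proof.* For bounded $|T|$, apply Theorem AE to the action on $L$-orbits. A derangement gives $\delta(G)\ge1/|T|$. A prime-power element with a unique fixed $L$-orbit, lying in $\Omega_i$, gives $m_j>1$ and $\delta(G)\ge1/(n_i|T|)$ by Lemma 2.3(1).

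Let $T$ be large. If $m_1,m_2>1$, use Proposition 4.1 and Lemma 2.3(1) with $b=n_i/m_i$.

So suppose $m_i=1$, and put $\Sigma=\Omega_i$ and $b=n_i$. Let $M$ be a maximal subgroup of $T$ containing the stabiliser of an $L$-orbit in $\Omega_j$. Let $D$ be the set of derangements on $T/M$. It suffices to prove
$$\delta(G)\ge\frac{\omega}{b\,|T:M|}. \tag{2}$$

This holds if $D$ contains a $p$-element $x$ such that either

- **(a)** $\omega|T|_p\le|T:M|$, or
- **(b)** $x$ is good.

For (a), use Lemma 2.3(1). For (b), use Lemma 2.3(2). If $K=T$, then $Z=D$ and $\delta(G)\ge\varepsilon/(2b)$. If $K<T$, then $\delta(G)\ge\mu/(2b|C_T(x)|)\ge\omega/(b\mu)$. Both imply (2).

### Groups of Lie type

Suppose first that $M$ is not a subspace subgroup, even up to the identifications in (F3). Then some prime $p$ divides $|T|$ but not $|M|$. If $p$ is the characteristic, a regular unipotent element satisfies (b). Otherwise (a) holds by Lemma 3.1.

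Now let $M$ be a subspace subgroup, allowing $T=\Omega_5(q)$. The following elements satisfy (b). The semisimple ones can be chosen of prime order by Zsigmondy's theorem. The one exception is $\mathrm{PSL}_2(q)$ with $q+1$ a power of 2, where we use a 2-element.

- For $\mathrm{PSL}_n$, $\mathrm{PSU}_n$ with $n$ odd, $\mathrm{PSp}_n$ and $\mathrm P\Omega_n^-$, take an irreducible element. This works unless $M=\mathrm O_n^-(q)<\mathrm{Sp}_n(q)$.
- For $\mathrm{PSU}_n$ with $n$ even and $\Omega_n$ with $n$ odd, take a regular unipotent element if $M$ stabilises a nondegenerate subspace. If $M$ is parabolic, take an element acting irreducibly on a nondegenerate hyperplane.
- For $\mathrm P\Omega_n^+$, take an element irreducible on a nondegenerate $(n-2)$-space and trivial on its anisotropic complement. This works unless $M$ stabilises a nonsingular 1-space or a nondegenerate 2-space.
- In the cases left over, write $n=2h$ and take $x=\mathrm{diag}(A,A^{-\mathsf T})$, with $A\in\mathrm{GL}_h(q)$ irreducible of odd prime order.

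In the last item, the composition factors of $x$ have dimension $h$. In the symplectic case its only fixed quadratic form has plus type. Thus $x\in D$. Its centraliser has order $O(q^{2h})=O(\mu^{4/3})$, so it is good.

### Alternating groups

Let $T=A_n$, so $\omega=2$. If $M$ is transitive, choose a prime $p$ with $n/2<p\le n-3$. A $p$-cycle lies in no imprimitive subgroup, and by Jordan's theorem in no proper primitive subgroup of $A_n$. It satisfies (a).

Suppose $M$ stabilises a $k$-set, where $k<n/2$. By Sylvester's theorem, some prime $p>k$ divides $n-f$ for some $f$ with $0\le f<k$. Let $x$ have $f$ fixed points, with its other cycle lengths given by the base-$p$ expansion of $n-f$. If $p=2$, halve the longest cycle if necessary to make $x$ even. Then $x$ is a $p$-element of $D$.

If $k\ge n^{0.51}$, then $2|T|_p\le2n^{n/k}\le2^k\le\binom nk$, so (a) holds.

Let $k<n^{0.51}$. The number of cycles of $x$ is at most $k+O(\min(n/p,\,p\log n))\le n^{0.52}$. Hence $|C_T(x)|\le n^{n^{0.52}}$. Take $K$ and $Z$ from Lemma 2.3(2). For (2) it suffices to show
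$$|T:K|\cdot\frac{|Z|}{|T|}\ge 4\Big/\binom nk. \tag{3}$$
This holds if $K=T$, by (F1). It also holds if $|T:K|\ge|C_T(x)|$.

Otherwise $1<|T:K|<\binom n{\lfloor n^{0.6}\rfloor}$. By the classification of subgroups of small index [DM, Theorem 5.2A], $K$ stabilises a set $S$ of size $s$, where $1\le s<n^{0.6}$, and contains the alternating group on its complement.

Choose $y\in K\cap D$. Alter $y$ outside $S$ so that it has one or two cycles there, each of length at least $n/3$, with unchanged parity. Then $y$ remains in $K\cap D$. It has fewer than $k$ fixed points, so it has at most $(s+k)/2$ cycles on $S$. Therefore $|C_T(y)|\le n^2s^{(s+k)/2}$.

Since $y^T\subseteq Z$ and $|T:K|\ge\binom ns$, inequality (3) follows from
$$\binom ns\binom nk\ge4n^2s^{(s+k)/2}.$$
We have $s+k\ge3$, since $s=k=1$ would contradict $y\in D$. If $s+k<30$, the left side is $\gg n^3$ and the right side is $O(n^2)$. If $s+k\ge30$, the left side is at least $n^{0.4(s+k)}$ and the right side is at most $4n^{2+0.3(s+k)}$. This proves (3). ∎

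## 6. Proof of Theorem 1

Assume $G$ satisfies $(*)$. Choose $L\trianglelefteq G$ maximal subject to having more than two orbits; the trivial subgroup has this property. Then $X=G/L$ acts faithfully on the set $\Delta=\Delta_1\sqcup\Delta_2$ of $L$-orbits, and $\delta(G)\ge\delta(X,\Delta)$.

Let $N$ be a minimal normal subgroup of $X$. By the choice of $L$, it is transitive on each $\Delta_i$. Put $d_i=|\Delta_i|\le n_i$.

We claim that $\delta(G)\ge1/(n_1n_2)$ if $N$ is abelian or $|N|>N_0$, for an absolute constant $N_0$.

The claim implies the theorem. Indeed, if $|N|\le N_0$, then $|X|\le C:=(2N_0)!$. Theorem AE and Lemma 2.3(1) then give $\delta(G)\ge1/(Cn_2)$. This step is needed only if $G$ has a nonabelian composition factor of order at most $N_0$.

### Case 1: $N$ is an elementary abelian $p$-group

If $d_i>1$, then $N$ is faithful on $\Delta_i$ by minimality, and hence regular.

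*Suppose $d_1=d_2=|N|$.* Choose a nonzero $\lambda\in\mathrm{Hom}(N,\mathbf F_p)$, and let $Y$ be its stabiliser in $X$. Then $|X:Y|\le|N|-1$.

The group $Y$ permutes the $p$ orbits of $\ker\lambda$ on each $\Delta_i$. It centralises the regular action of $N/\ker\lambda$ on them, so it acts as a regular group of order $p$. The elements of $Y$ with a fixed point on $\Delta$ therefore lie in two normal subgroups of index $p$. Hence
$$\delta(X,\Delta)\ge\frac{(1-1/p)^2}{|N|-1}\ge\frac1{4(|N|-1)}\ge\frac1{|N|^2}\ge\frac1{n_1n_2}.$$

*Suppose $d_i=1$ and $d_j=|N|$.* Apply Lemma 2.3(1) to any $1\ne x\in N$. We obtain a subgroup $K$ with $W=K\cap N\neq1$ and $\delta(G)\ge\delta(K,\Delta_j)/n_i$.

For $y\in K$, the elements $w\in N$ such that $yw$ has a fixed point on $\Delta_j$ form a coset of $[N,y]$. Let $e(y)$ be the number of $y$-invariant homomorphisms $N\to\mathbf F_p$ that are nonzero on $W$. Then
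$$e(y)=|N:[N,y]|\left(1-\frac1{|W:W\cap[N,y]|}\right)\le|N|\,\delta(yW,\Delta_j).$$
The function $e$ is a nonzero permutation character of $K$, so its mean is at least 1. Thus $\delta(K,\Delta_j)\ge1/|N|\ge1/n_j$, as required.

### Case 2: $N=T_1\times\dots\times T_\ell\cong T^\ell$ is nonabelian and large

Here $\mu^\ell$ is large and $\ell\omega=O(\log\mu^\ell)$.

Put $X_1=T_1\times C_X(T_1)$. This subgroup contains $N$ and has index at most $\ell\omega$ in $X$. Let $a:X_1\to T_1=T$ be the projection.

Suppose $d_i>1$. Take $\alpha\in\Delta_i$ and put $R=a(N_\alpha)$. Since $X=NX_\alpha$, the group $X_\alpha$ permutes the simple factors transitively. We distinguish two types of orbit.

**Product type: $1<R<T$.** The subgroup $a((X_1)_\alpha)$ contains and normalises $R$, so it is proper in $T$. Its index $m_i>1$ is the number of $C_X(T_1)$-orbits on $\Delta_i$. Moreover, $d_i\ge|T:R|^\ell\ge m_i^\ell$.

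**Diagonal type: $R=1$ or $R=T$.** We show that $d_i\ge|T|^{\max(1,\ell/2)}$, and that there are a subgroup $Y$ and a homomorphism $\psi:Y\to T$ with
$$N\le Y\le X_1,\qquad |X_1:Y|\le\ell\omega,\qquad \psi(T_1)=1,\qquad \psi=a\text{ on }Y_\alpha.$$

If $R=1$, then $N$ is regular, and $T_2\cdots T_\ell(X_1)_\alpha$ is a complement to $T_1$ in $X_1$. It is therefore the graph of a homomorphism $C_X(T_1)\to T_1$. This gives $\psi$, with $Y=X_1$.

If $R=T$, Scott's lemma shows that $N_\alpha$ is a product of full diagonal subgroups. They all involve the same number $s\ge2$ of factors, so $d_i=|T|^{\ell-\ell/s}$. Say $T_1$ and $T_2$ belong to the same diagonal, and put $Y=X_1\cap T_2C_X(T_2)$. The image of $N_\alpha$ under $Y\to T_1\times T_2$ is a full diagonal subgroup. It is self-normalising, so it is also the image of $Y_\alpha$. Identify $T_2$ with $T$ along this diagonal, and let $\psi$ be the second projection.

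Since $Y$ is transitive on $\Delta_i$, in both cases
$$y\in Y\text{ has a fixed point on }\Delta_i\ \Longrightarrow\ a(y)\text{ and }\psi(y)\text{ are conjugate in }T. \tag{4}$$

**(2a) Neither orbit has diagonal type.** The preimage of $X_1$ in $G$ has two orbits and satisfies $(*)$. Apply Proposition 5.1 to it and its quotient $T$. For some labelling we have $m_j\ge5$ and $n_j\ge m_j^\ell$, and
$$\delta(G)\ge\frac1{\ell\omega}\cdot\frac{c\,\omega}{n_im_j}\ge\frac{c\,5^{\ell-1}}{\ell}\cdot\frac1{n_1n_2}.$$
Since $|N|$ is large, either $T$ is large and $c=1$, or $\ell$ is large. In both cases $c\,5^{\ell-1}/\ell\ge1$.

**(2b) One orbit has diagonal type, and $d_1,d_2>1$.**

If both orbits have diagonal type, intersect the two subgroups $Y$. On each coset of $T_1$ in the intersection, both maps $\psi$ are constant, while $a$ is a bijection onto $T$. As $T$ is not a union of two conjugacy classes, (4) gives a derangement in every such coset.

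If the other orbit has product type, work in $\ker\psi$, which contains $T_1$ and has index at most $|T|$ in $Y$. An element $y\in\ker\psi$ is a derangement on $\Delta$ whenever $a(y)$ fixes no $C_X(T_1)$-orbit in the product type orbit. By (F1), this has probability at least $\varepsilon$.

In both cases $d_1d_2\ge|T|\mu^{\ell/2}$, and so
$$\delta(X,\Delta)\ge\frac{\varepsilon}{|T|(\ell\omega)^3}\ge\frac1{|T|\mu^{\ell/2}}\ge\frac1{n_1n_2}.$$

**(2c) $\Delta_j$ has diagonal type and $d_i=1$.** At least three primes divide $|T|$, so one of them, $p$, satisfies $|T|_p\le|T|^{1/3}$. Let $x\in T_1$ have order $p$. By (4), it is a derangement on $\Delta_j$. Lemma 2.3(1) gives a subgroup $K$ containing $x$ with $\delta(G)\ge\delta(K,\Delta_j)/n_i$.

Apply Lemma 2.1 to the image of $K\cap Y$ under $(a,\psi)$ in $T\times T$. A proportion at least $|T|^{-2/3}$ of this image has $p$-part conjugate to $(x,1)$. The two coordinates of such an element are not conjugate. By (4),
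$$\delta(K,\Delta_j)\ge\frac1{(\ell\omega)^2|T|^{2/3}}\ge\frac1{|T|^{2/3+\ell/6}}\ge\frac1{d_j},$$
because $2/3+\ell/6\le\max(1,\ell/2)$. Hence $\delta(G)\ge1/(n_1n_2)$.

This proves the claim, and with it Theorem 1. ∎
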